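\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dualcat}{\cC_{\cM}^{*}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\F}[4]{F_{#1}^{#2}[#3\,|\,#4]}
\newcommand{\Fb}[4]{\bar F_{#1}^{#2}[#3\,|\,#4]}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:invertibility}}

\title{Invertible bimodule categories from an averaging projector}
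\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bridgeman, Lootens and Verstraete showed that invertibility of a unitary bimodule category can be read off from its associator, through a generalization of Schur's orthogonality relation for characters. Their proof uses the representation theory of weak Hopf algebras. We give a short proof that needs no auxiliary algebra. The character sum is the trace of an averaging operator on natural transformations. The fusion rules and a sum of squares show that this operator projects onto the morphisms of the dual category. The same operator gives orthogonality of matrix elements, and a test for invertibility that is linear in the $F$-symbols.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Fusion categories describe finite quantum symmetries, and they are the input for state sum invariants and for lattice models of topological order. In calculations they are usually handled through their \emph{skeletal data}: the fusion rules, together with the matrix elements of the associators, called $F$-symbols. Module and bimodule categories are handled in the same way.

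Among bimodule categories, the invertible ones are distinguished because they implement \emph{Morita equivalences}~\cite{Mueger,ENO10}. Invertibility is defined by the existence of certain equivalences of categories, so it is not visible in a table of $F$-symbols. Bridgeman, Lootens and Verstraete~\cite{BLV} found a numerical criterion for it, and used the criterion to relate invertibility to an injectivity property of tensor networks.

\subsection{Central question}

For a finite group, the orthogonality of characters follows from one observation: averaging over the group is a projector, so its trace counts intertwiners. Can the criterion of Ref.~\cite{BLV} be proved just as directly?

We show that it can. The result to be proved is Theorem~1 of Ref.~\cite{BLV}:

\begin{mainthm}
Let $\cM$ be an indecomposable, finitely semisimple, unitary bimodule category over unitary fusion categories $(\cC,\cD)$. Then $\cM$ is invertible if and only if $\FPdim\cC=\FPdim\cD$ and, for all simple $c,c'\in\cD$,
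\[
\frac{1}{\rk\cM}\sum_{\substack{a,b,d\\ \alpha,\beta,\mu,\nu}}\frac{d_a}{d_b^2}\,
\F{abc}{d}{\alpha b\mu}{\mu d\beta}\;\Fb{abc'}{d}{\alpha b\nu}{\nu d\beta}=\delta_{c,c'} .
\]
Here $F$ is the bimodule associator and $\bar F$ is its complex conjugate.
\end{mainthm}

\subsubsection*{Strategy}

The original proof uses the annular algebra of $\cM$~\cite{KK}. It equips this algebra with a coproduct, counit, antipode, $*$-structure and Haar integral, applies the theory of $C^*$-weak Hopf algebras~\cite{BNS}, and identifies the representation category with the dual category $\dualcat$. Later orthogonality relations of this kind also concern characters of tube algebras. They have been obtained from topological field theory~\cite{CRZ}, from a Haar integral~\cite{JT25}, and most recently from an explicit separability idempotent~\cite{JT26}. An earlier relation for modules over Frobenius algebras appears in Ref.~\cite{FRS}.

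We work instead with a single operator $\Omega$ on a space of natural transformations. The fusion rules show that its output is invariant on average, and a sum of squares upgrades this to exact invariance. Taking a trace then gives the sum in the theorem. No tube algebra is constructed, and no string is ever bent. Apart from elementary properties of Frobenius--Perron dimensions, we quote two standard facts about $\dualcat$. Neither involves $F$-symbols, and the original proof relies on both as well.

The ingredients have precedents. Up to normalization, $\Omega$ is a projector matrix product operator in the sense of Bultinck et al.~\cite{Bultinck}, and Lemma~\ref{lem:fusion} is the usual reason why such an operator is idempotent. The closest earlier result is due to Kawahigashi~\cite{Kawahigashi}, who identified the ranges of these projectors with higher relative commutants, using a subfactor and a limiting argument. Our Lemma~\ref{lem:squares} is a finite dimensional counterpart of that identification. Its proof adapts a familiar argument from quantum information, which shows that the fixed points of a unital channel commute with its Kraus operators~\cite{Kribs,Watrous}. Our contribution is to combine these ideas into a direct proof of the criterion.

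\subsection{Overview}

Section~\ref{sec:preliminaries} fixes conventions and states the quoted facts. Section~\ref{sec:averaging} constructs the projector, and Section~\ref{sec:invertibility} takes its trace and proves the theorem. The proof is complete at that point. Sections~\ref{sec:orthogonality} and~\ref{sec:application} record two further consequences, and Section~\ref{sec:remarks} contains closing remarks. Appendix~\ref{app:examples} works out two examples.

\section{Preliminaries}\label{sec:preliminaries}

All categories are $\mathbb{C}$-linear and finitely semisimple; see Ref.~\cite{EGNO} for definitions. We write $\Irr\cM$ for a set of representatives of the simple objects of $\cM$, $\rk\cM$ for their number, and $\cM(m,n)$ for the space of morphisms $m\to n$.

\subsubsection*{Fusion category}

Throughout, $\cC$ and $\cD$ are unitary fusion categories. A simple object $a$ has Frobenius--Perron dimension $d_a=d_{\bar a}$, where $\bar a$ is its dual, and $\FPdim\cC=\sum_a d_a^2$. Tensor functors between fusion categories preserve the dimensions of objects~\cite[Sec.~4.5]{EGNO}.

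\subsubsection*{(Bi)module category}

Let $\cM$ be a unitary $(\cC,\cD)$-bimodule category, with actions $\lact$ and $\ract$. Thus $\cM$ is a $C^*$-category, the actions respect the adjoint $\dagger$, and all associators and unitors are unitary. As permitted by coherence, we omit the latter from formulas. We reserve the letters
\[
a\in\Irr\cC,\qquad b,d,e,f\in\Irr\cM,\qquad c,c'\in\Irr\cD,
\]
and put $N_{ab}^{e}=\dim\cM(a\lact b,e)$.

We take \emph{indecomposable} to mean indecomposable as a left $\cC$-module category. The weaker reading, indecomposable as a bimodule, is covered at the end of Section~\ref{sec:invertibility}. The dimensions $d_b$ are then the unique positive numbers with~\cite[Sec.~2.5]{ENO10}
\begin{equation}\label{eq:dims}
\sum_e N_{ab}^{e}\,d_e=d_ad_b,\qquad \sum_b d_b^2=\FPdim\cC .
\end{equation}
Summing over either of the other two labels gives similar, well-known identities.

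\begin{claim}\label{claim:dims}
We have
\begin{subequations}
\begin{align}
\sum_b N_{ab}^{e}\,d_b&=d_ad_e,\label{eq:sumb}\\
\sum_a N_{ab}^{e}\,d_a&=d_bd_e.\label{eq:suma}
\end{align}
\end{subequations}
\end{claim}

\begin{proof}
Equation~\eqref{eq:sumb} follows from Eq.~\eqref{eq:dims} and $N_{ab}^{e}=N_{\bar ae}^{b}$. For $\cM=\cC$, it says that the element $\rho=\sum_a d_a\,a$ of the real fusion ring obeys
\begin{equation}\label{eq:regular}
a\rho=d_a\rho,\qquad\text{and hence}\qquad \rho^2=(\FPdim\cC)\,\rho .
\end{equation}
On the span of $\Irr\cM$, the element $\rho$ acts by the symmetric matrix $Z_{eb}=\sum_aN_{ab}^{e}d_a$. Its entries are positive because $\cM$ is indecomposable. So $Z/\FPdim\cC$ is an orthogonal projector, of rank one by the Perron--Frobenius theorem. It fixes the vector $(d_b)$, whose squared length is $\FPdim\cC$. Hence $Z_{eb}=d_ed_b$.
\end{proof}

Let $\tr$ be the unique family of linear functionals on the spaces $\cM(m,m)$ with $\tr(\varphi\psi)=\tr(\psi\varphi)$ and $\tr(\id_e)=d_e$. It is the matrix trace on each isotypic block, weighted by $d_e$, so $\norm{\varphi}^2=\tr(\varphi^\dagger\varphi)$ defines a norm on every morphism space. Moreover,
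\begin{equation}\label{eq:trace}
\tr(a\lact\varphi)=d_a\tr(\varphi),
\end{equation}
since both sides are cyclic in $\varphi$ and agree on each $\id_b$ by Eq.~\eqref{eq:dims}.

\subsubsection*{Skeletal data}

For any $m\in\cM$, let $B(m,e)$ be a basis of $\cM(m,e)$ which is orthonormal, meaning $\alpha\alpha'^\dagger=\delta_{\alpha,\alpha'}\id_e$. Then
\begin{equation}\label{eq:resolution}
\sum_e\sum_{\alpha\in B(m,e)}\alpha^\dagger\alpha=\id_m .
\end{equation}
We identify endomorphisms of a simple object with scalars. For $\alpha\in B(a\lact b,e)$, $\beta\in B(e\ract c,d)$, $\mu\in B(b\ract c,f)$ and $\nu\in B(a\lact f,d)$, the bimodule $F$-symbol is
\begin{equation}\label{eq:F}
\F{abc}{d}{\alpha e\beta}{\mu f\nu}=\beta\,(\alpha\ract c)\,(a\lact\mu^\dagger)\,\nu^\dagger .
\end{equation}
This is the unitary matrix that expands the trees $\beta(\alpha\ract c)$ in the trees $\nu(a\lact\mu)$, denoted ${}^{\triangleright\!\triangleleft}F$ in Ref.~\cite{BLV}. Its complex conjugate $\bar F$ is the inverse symbol used there. For each $b$, set
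\begin{equation}\label{eq:S}
S_b(c,c')=\sum_{\substack{a,d\\ \alpha,\beta,\mu,\nu}}d_a\,
\F{abc}{d}{\alpha b\mu}{\mu d\beta}\;\Fb{abc'}{d}{\alpha b\nu}{\nu d\beta}.
\end{equation}
Every basis vector in this sum is paired with its dual basis vector, so $S_b$ does not depend on the gauge or on the normalization of vertices.

\subsubsection*{Dual category}

The dual category $\dualcat$ consists of the $\cC$-module endofunctors of $\cM$ and their module natural transformations. The bimodule associator makes $R_c=-\ract c$ a module functor, and $c\mapsto R_c$ defines a tensor functor $R:\cD\to\dualcat$, where the product of functors is composition in reverse order. We quote two results of Etingof, Nikshych and Ostrik.
\begin{itemize}
\item[(A)] A $(\cC,\cD)$-bimodule category is invertible if and only if $R$ is an equivalence~\cite[Prop.~4.2]{ENO10}.
\item[(B)] If $\cM$ is an indecomposable $\cC$-module category, then $\dualcat$ is a fusion category and $\FPdim\dualcat=\FPdim\cC$~\cite[Thm.~2.15, Cor.~8.14]{ENO05}.
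\end{itemize}

\section{Averaging and the dual category}\label{sec:averaging}

Fix $c,c'\in\Irr\cD$, and consider the Hilbert space
\[
H=\bigoplus_b H_b,\qquad H_b=\cM(b\ract c',\,b\ract c),\qquad
\langle\xi,\eta\rangle=\sum_b d_b\tr(\xi_b^\dagger\eta_b).
\]
By semisimplicity, $H$ is the space of all natural transformations $R_{c'}\Rightarrow R_c$. The component of $\eta\in H$ at an arbitrary object $m$ is
\begin{equation}\label{eq:extend}
\eta_m=\sum_e\sum_{\alpha\in B(m,e)}(\alpha^\dagger\ract c)\,\eta_e\,(\alpha\ract c').
\end{equation}
The morphisms of the dual category form the subspace
\[
K=\Hom_{\dualcat}(R_{c'},R_c)=\{\eta\in H\mid \eta_{a\lact b}=a\lact\eta_b\text{ for all }a,b\}.
\]

For any object $x\in\cC$, define an operator $T_x$ on $H$ by
\begin{equation}\label{eq:T}
(T_x\eta)_e=\sum_b\frac{d_b}{d_e}\sum_{\alpha\in B(x\lact b,e)}(\alpha\ract c)\,(x\lact\eta_b)\,(\alpha^\dagger\ract c').
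\end{equation}
The inner sum does not depend on the choice of orthonormal basis. The averaging operator is
\[
\Omega=\sum_a d_aT_a .
\]

\begin{lemma}\label{lem:fusion}
For every $a$, we have $T_a\Omega=d_a\Omega$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:regular}, it is enough to show that the $T_x$ represent the fusion ring. We evaluate Eq.~\eqref{eq:T} in two convenient bases.

If isometries $v_i:a_i\to x$ decompose $x$ into simple objects, then the maps $\alpha(v_i^\dagger\lact b)$ with $\alpha\in B(a_i\lact b,e)$ form an orthonormal basis of $\cM(x\lact b,e)$. This gives $T_x=\sum_iT_{a_i}$.

The maps $\alpha(x\lact\alpha')$, with $f\in\Irr\cM$, $\alpha'\in B(y\lact b,f)$ and $\alpha\in B(x\lact f,e)$, form an orthonormal basis of $\cM((x\otimes y)\lact b,e)$. Since $d_b/d_e=(d_f/d_e)(d_b/d_f)$, this gives $T_{x\otimes y}=T_xT_y$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:squares}
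For every $a$ and every $\eta\in H$,
\begin{equation}\label{eq:squares}
\sum_b d_b\,\norm{\eta_{a\lact b}-a\lact\eta_b}^2=2\operatorname{Re}\langle\eta,\,d_a\eta-T_a\eta\rangle .
\end{equation}
Consequently, the image of $\Omega$ is contained in $K$.
\end{lemma}

\begin{proof}
Expand the square. By Eq.~\eqref{eq:trace},
\[
\sum_b d_b\norm{a\lact\eta_b}^2=d_a\langle\eta,\eta\rangle .
\]
By Eqs.~\eqref{eq:extend} and~\eqref{eq:sumb},
\[
\sum_b d_b\norm{\eta_{a\lact b}}^2=\sum_{b,e}d_bN_{ab}^{e}\norm{\eta_e}^2=d_a\langle\eta,\eta\rangle .
\]
For the cross term, Eq.~\eqref{eq:extend} and cyclicity of $\tr$ give, for any $\xi\in H$,
\begin{equation}\label{eq:cross}
\sum_b d_b\tr\bigl(\xi_{a\lact b}^\dagger\,(a\lact\eta_b)\bigr)
=\sum_{b,e,\alpha}d_b\tr\bigl(\xi_e^\dagger\,(\alpha\ract c)(a\lact\eta_b)(\alpha^\dagger\ract c')\bigr)
=\langle\xi,T_a\eta\rangle .
\end{equation}
Taking $\xi=\eta$ proves Eq.~\eqref{eq:squares}. If $\eta$ lies in the image of $\Omega$, the right side vanishes for all $a$ by Lemma~\ref{lem:fusion}. Then every square on the left vanishes, so $\eta\in K$.
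\end{proof}

Let $Q_b$ be the projection of $H$ onto its summand $H_b$.

\begin{lemma}\label{lem:projector}
For every $b$, the operator $d_b^{-2}\,\Omega Q_b$ is idempotent with image $K$.
\end{lemma}

\begin{proof}
The image lies in $K$ by Lemma~\ref{lem:squares}, so it remains to see that each $\eta\in K$ is fixed. For $\alpha\in B(a\lact b,e)$, naturality gives
\[
(\alpha\ract c)(a\lact\eta_b)(\alpha^\dagger\ract c')=(\alpha\ract c)\,\eta_{a\lact b}\,(\alpha^\dagger\ract c')=\eta_e .
\]
Therefore, by Eq.~\eqref{eq:suma},
\[
(\Omega Q_b\eta)_e=\frac{d_b}{d_e}\sum_a d_aN_{ab}^{e}\,\eta_e=d_b^2\,\eta_e.\qedhere
\]
\end{proof}

\section{Invertibility of bimodules}\label{sec:invertibility}

We now compute the trace of the idempotent in terms of $F$-symbols.

\begin{lemma}[Character sums count intertwiners]\label{lem:characters}
For every $b\in\Irr\cM$,
\begin{equation}\label{eq:count}
d_b^{-2}\,S_b(c,c')=\dim\Hom_{\dualcat}(R_{c'},R_c).
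\end{equation}
\end{lemma}

\begin{proof}
The space $H_b$ has a basis of matrix units $\mu^\dagger\mu'$, where $f\in\Irr\cM$, $\mu\in B(b\ract c,f)$ and $\mu'\in B(b\ract c',f)$. The coefficient of $\mu^\dagger\mu'$ in $\varphi\in H_b$ is $\mu\varphi\mu'^\dagger$. So for $\beta\in B(e\ract c,d)$ and $\beta'\in B(e\ract c',d)$, the matrix element of $T_a$ from $\mu^\dagger\mu'\in H_b$ to $\beta^\dagger\beta'\in H_e$ is
\begin{equation}\label{eq:entries}
\begin{split}
&\frac{d_b}{d_e}\sum_\alpha\beta\,(\alpha\ract c)(a\lact\mu^\dagger)\,(a\lact\mu')(\alpha^\dagger\ract c')\,\beta'^\dagger\\
&\qquad=\frac{d_b}{d_e}\sum_{\alpha,\nu}\F{abc}{d}{\alpha e\beta}{\mu f\nu}\;\Fb{abc'}{d}{\alpha e\beta'}{\mu'f\nu}.
\end{split}
\end{equation}
Here we inserted Eq.~\eqref{eq:resolution} for $a\lact f$ in the middle. Only $\nu\in B(a\lact f,d)$ contributes, by Schur's lemma, and the two halves are then given by Eq.~\eqref{eq:F}.

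The diagonal entries have $e=b$, $f=d$, $\beta=\mu$ and $\beta'=\mu'$. Summing them with weight $d_a$ gives $\Tr(\Omega Q_b)=S_b(c,c')$. By Lemma~\ref{lem:projector}, this trace is also $d_b^2\dim K$.
\end{proof}

\begin{theorem}[Invertibility]\label{thm:invertibility}
Let $\cM$ be an indecomposable, finitely semisimple, unitary bimodule category over unitary fusion categories $(\cC,\cD)$. Then $\cM$ is invertible if and only if
\begin{subequations}
\begin{align}
&\FPdim\cC=\FPdim\cD,\quad\text{and}\label{eq:condDim}\\
&\frac{1}{\rk\cM}\sum_b\frac{S_b(c,c')}{d_b^2}=\delta_{c,c'}\quad\text{for all }c,c'\in\Irr\cD.\label{eq:condOrth}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:characters}, the left side of Eq.~\eqref{eq:condOrth} equals $\dim\Hom_{\dualcat}(R_{c'},R_c)$. So Eq.~\eqref{eq:condOrth} says exactly that $R$ is fully faithful.

Suppose that $R$ is fully faithful. The $R_c$ are then distinct simple objects of $\dualcat$, of dimensions $d_c$. Hence $\FPdim\cD=\sum_cd_c^2$ is a partial sum of $\FPdim\dualcat$, which equals $\FPdim\cC$ by (B). Equation~\eqref{eq:condDim} therefore holds exactly when every simple object of $\dualcat$ is isomorphic to some $R_c$.

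The two conditions together thus say that $R$ is an equivalence. By (A), this is invertibility.
\end{proof}

The theorem remains true if $\cM$ is indecomposable only as a bimodule, with $(d_b)$ any positive solution of Eq.~\eqref{eq:dims}. Indeed, if $\cM$ splits as a left module, then both sides of the equivalence are false. The functor $R_1=\id_\cM$ is not simple, so $\cM$ is not invertible by (A). Also, let $\cM'\subsetneq\cM$ be the indecomposable left summand containing $b$. Applying Eq.~\eqref{eq:suma} to $\cM'$, with its dimensions rescaled to satisfy Eq.~\eqref{eq:dims}, gives
\[
S_b(1,1)=\sum_a d_aN_{ab}^{b}=d_b^2\,\frac{\FPdim\cC}{\sum_{e\in\Irr\cM'}d_e^2}>d_b^2 .
\]
As this holds for every $b$, Eq.~\eqref{eq:condOrth} fails at $c=c'=1$.

\section{Schur orthogonality for invertible bimodules}\label{sec:orthogonality}

So far we have used only the diagonal entries of $\Omega$. The full matrix gives Theorem~2 of Ref.~\cite{BLV}, a relation which is traced there to Ref.~\cite{PZ}.

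\begin{theorem}[Orthogonality of matrix elements]\label{thm:elements}
If $\cM$ is invertible, then
\begin{equation}\label{eq:elements}
\sum_{a,\alpha,\nu}d_a\,\F{abc}{d}{\alpha e\beta}{\mu f\nu}\;\Fb{abc'}{d}{\alpha e\beta'}{\mu'f\nu}
=\delta_{c,c'}\,\delta_{\beta,\beta'}\,\delta_{\mu,\mu'}\,\frac{d_ed_f}{d_c}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\varphi=\mu^\dagger\mu'\in H_b$. By Eq.~\eqref{eq:entries}, the left side is $d_e/d_b$ times the coefficient of $\beta^\dagger\beta'$ in $\Omega\varphi\in K$. If $c\neq c'$, then $K=0$ and we are done. If $c=c'$, then $\Omega\varphi=\lambda\id$ for a scalar $\lambda$, and the coefficient is $\lambda\delta_{\beta,\beta'}$.

Equations~\eqref{eq:cross} and~\eqref{eq:trace} give $\langle\id,T_a\varphi\rangle=d_a\langle\id,\varphi\rangle$, so
\[
\lambda\langle\id,\id\rangle=(\FPdim\cC)\langle\id,\varphi\rangle=(\FPdim\cC)\,d_bd_f\,\delta_{\mu,\mu'} .
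\]
The function $b\mapsto\tr(\id_{b\ract c})$ is a positive solution of the first equation in~\eqref{eq:dims}, so it equals $\kappa_cd_b$ for some $\kappa_c>0$. The numbers $\kappa_c$ form a positive character of the fusion ring of $\cD$, which forces $\kappa_c=d_c$. Thus $\langle\id,\id\rangle=d_c\FPdim\cC$, and $\lambda=\delta_{\mu,\mu'}\,d_bd_f/d_c$.
\end{proof}

\section{Application: a linear test}\label{sec:application}

Lemma~\ref{lem:characters} holds for each $b$ separately, so the average over $b$ in Theorem~\ref{thm:invertibility} can be dropped. It also suffices to take $c'=1$.

\begin{corollary}\label{cor:linear}
Under the hypotheses of Theorem~\ref{thm:invertibility}, fix any $b\in\Irr\cM$. Then $\cM$ is invertible if and only if $\FPdim\cC=\FPdim\cD$ and
\begin{equation}\label{eq:linear}
\sum_{a,\alpha,\mu}d_a\,\F{abc}{b}{\alpha b\mu}{\mu b\alpha}=d_b^2\,\delta_{c,1}\quad\text{for all }c\in\Irr\cD .
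\end{equation}
\end{corollary}

\begin{proof}
For $c'=1$, the second factor in Eq.~\eqref{eq:S} forces $d=b$ and equals $\delta_{\alpha,\beta}$. So the left side of Eq.~\eqref{eq:linear} is $S_b(c,1)$, and by Lemma~\ref{lem:characters} the equation says that $\dim\Hom(R_1,R_c)=\delta_{c,1}$. This certainly holds if $R$ is fully faithful. Conversely, since tensor functors preserve duals, it implies
\[
\dim\Hom(R_{c'},R_c)=\dim\Hom(R_1,R_{\bar c'\otimes c})=\dim\cD(1,\bar c'\otimes c)=\delta_{c,c'} .
\]
Hence Eq.~\eqref{eq:linear} is equivalent to Eq.~\eqref{eq:condOrth}.
\end{proof}

\section{Remarks}\label{sec:remarks}

For a group, one shows that an averaged operator is an intertwiner by changing variables in the sum over the group. In the tube algebra approach, this step is supplied by the Haar integral or the separability idempotent. Here it is replaced by Eq.~\eqref{eq:squares}. As a result, duals enter Section~\ref{sec:averaging} only through the numerical identities $N_{ab}^{e}=N_{\bar ae}^{b}$ and $d_{\bar a}=d_a$.

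The price is that positivity is essential to Lemma~\ref{lem:squares}. This costs nothing for Theorem~\ref{thm:invertibility}, which assumes unitarity, but the argument as it stands says nothing about non-unitary categories.

Finally, Lemma~\ref{lem:characters} does not assume invertibility. When the test fails, the non-negative integers $d_b^{-2}S_b(c,c')$ show how: a diagonal entry larger than $1$ signals a reducible $R_c$, and a nonzero off-diagonal entry signals a common summand of $R_c$ and $R_{c'}$.

\begin{thebibliography}{99}

\bibitem{Mueger} M.~M\"uger, \emph{From subfactors to categories and topology I}, J. Pure Appl. Algebra \textbf{180}, 81 (2003).

\bibitem{ENO10} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1}, 209 (2010), arXiv:0909.3140.

\bibitem{BLV} J.~C.~Bridgeman, L.~Lootens and F.~Verstraete, \emph{Invertible bimodule categories and generalized Schur orthogonality}, Commun. Math. Phys. \textbf{402}, 2691 (2023), arXiv:2211.01947.

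\bibitem{KK} A.~Kitaev and L.~Kong, \emph{Models for gapped boundaries and domain walls}, Commun. Math. Phys. \textbf{313}, 351 (2012).

\bibitem{BNS} G.~B\"ohm, F.~Nill and K.~Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra \textbf{221}, 385 (1999).

\bibitem{CRZ} Y.~Choi, B.~C.~Rayhaun and Y.~Zheng, \emph{Generalized tube algebras, symmetry-resolved partition functions, and twisted boundary states}, arXiv:2409.02159.

\bibitem{JT25} Z.~Jia and S.~Tan, \emph{Weak Hopf tube algebra for domain walls between 2d gapped phases of Turaev-Viro TQFTs}, arXiv:2507.01515.

\bibitem{JT26} Z.~Jia and S.~Tan, \emph{Generalized comodule tube algebras for boundary and domain wall defects of (2+1)D topological order}, arXiv:2608.05071.

\bibitem{FRS} J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{TFT construction of RCFT correlators I: Partition functions}, Nucl. Phys. B \textbf{646}, 353 (2002), Corollary~4.10.

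\bibitem{Bultinck} N.~Bultinck, M.~Mari\"en, D.~J.~Williamson, M.~B.~\c{S}ahino\u{g}lu, J.~Haegeman and F.~Verstraete, \emph{Anyons and matrix product operator algebras}, Ann. Phys. \textbf{378}, 183 (2017).

\bibitem{Kawahigashi} Y.~Kawahigashi, \emph{Projector matrix product operators, anyons and higher relative commutants of subfactors}, arXiv:2102.04562.

\bibitem{Kribs} D.~W.~Kribs, \emph{Quantum channels, wavelets, dilations and representations of $\mathcal{O}_n$}, Proc. Edinb. Math. Soc. \textbf{46}, 421 (2003).

\bibitem{Watrous} J.~Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, 2018), Chapter~4.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, Mathematical Surveys and Monographs \textbf{205} (American Mathematical Society, 2015).

\bibitem{ENO05} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162}, 581 (2005).

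\bibitem{PZ} V.~B.~Petkova and J.-B.~Zuber, \emph{The many faces of Ocneanu cells}, Nucl. Phys. B \textbf{603}, 449 (2001).

\end{thebibliography}

\appendix

\section{Examples: $\mathbf{Vec}_G$ and Fibonacci}\label{app:examples}

Let $\cC=\mathbf{Vec}_G$ for a finite group $G$, acting on $\cM=\mathbf{Vec}$ with trivial module associator. There is a single simple object $b$, with $d_b^2=|G|$. For each $c\in\Irr\cD$, the $F$-symbols are the matrix elements of a unitary representation $\pi_c$ of $G$ on $V_c=b\ract c$. Then $H=\Hom_{\mathbb{C}}(V_{c'},V_c)$, and Eq.~\eqref{eq:entries} gives
\[
T_g\eta=\pi_c(g)\,\eta\,\pi_{c'}(g)^{-1}.
\]
The idempotent of Lemma~\ref{lem:projector} is the ordinary group average, and Lemma~\ref{lem:characters} becomes
\[
\frac{1}{|G|}\sum_{g\in G}\Tr\pi_c(g)\,\overline{\Tr\pi_{c'}(g)}=\dim\Hom_G(V_{c'},V_c).
\]

For an example with nontrivial weights, let $\cC=\cM=\cD$ be the Fibonacci category. Its simple objects are $1$ and $t$, and $d_t=\gamma$ is the golden ratio. Take $b=t$. The only nontrivial symbol that occurs is $F_{ttt}^{t}[t\,|\,t]=-\gamma^{-1}$. Listing the contribution of $a=1$ first and that of $a=t$ second,
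\[
S_t(1,1)=1+\gamma=\gamma^2,\qquad
S_t(t,1)=1+\gamma(-\gamma^{-1})=0,\qquad
S_t(t,t)=2+\gamma\cdot\gamma^{-2}=\gamma^2 .
\]
Thus $S_t(c,c')=d_t^2\,\delta_{c,c'}$, as it must be for the regular bimodule.

\end{document}
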